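\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathbb W}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\full}{{\hat1}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dbl}{\operatorname{dbl}}

\begin{document}

\title{Uniform spanning trees on finitely ramified fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the uniform spanning tree on the graphs approximating a nested fractal, for instance a Sierpi\'nski gasket of any dimension, has a scaling limit in its intrinsic metric, and that loop-erased random walk converges in its natural parametrisation. Symmetry is not essential: the same holds for weighted spanning trees on every p.c.f.\ self-similar set that has a regular harmonic structure and no cut point. This settles the case of four or more boundary vertices, left open by Shinoda, Teufl and Wagner. We determine the Hausdorff dimensions of the limit curve and of the interface; for the latter, only an upper bound was known even on the planar gasket. On the tetrahedral gasket we compute both dimensions explicitly.
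\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The planar Sierpi\'nski gasket is one of the few spaces on which uniform spanning trees can be analysed exactly. Dhar and Dhar \cite{DD} found that loop-erased random walk between two corners of the $n$-th Sierpi\'nski graph has expected length of order $(\frac43+\frac1{15}\sqrt{205})^n$. Hattori and Mizuno \cite{HM} and Shinoda, Teufl and Wagner \cite{STW} proved that the rescaled walk converges to a self-avoiding curve. In \cite{STW} the whole spanning tree is encoded by a multi-type Galton-Watson tree, and its metric is shown to converge to that of a compact $\R$-tree.

The construction in \cite{STW} rests on a coarse-graining map that preserves the uniform distribution exactly. Such a map is available for symmetric fractals with two or three boundary vertices. With four boundary vertices, the weight of the forests that connect them in two prescribed pairs is no longer determined by effective resistances, and it changes from level to level. Moreover, a path may cross the same cell more than once. It is suggested in \cite[Section~9]{STW} that the distribution should still be preserved asymptotically, and that the limit theorems should remain true. The purpose of this paper is to prove this.

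The closest later result is due to Cao \cite{Cao}. He constructs simple loop-erased paths on a large class of resistance spaces, including Sierpi\'nski carpets, as limits in the Hausdorff metric. That topology does not record the number of steps, on which the time parametrisation and the tree metric depend. Hattori, Kurosawa and Nishijima \cite{HKN} obtain a scaling limit on random branched Koch curves, which have two boundary vertices. Spanning trees on higher-dimensional gaskets were counted in \cite{CCY,TW}.

We work on a p.c.f.\ self-similar set with any number of boundary vertices, under two conditions that are stated in Section~\ref{sec:graphs}. Condition (R) says that the rescaled effective resistances converge, and condition (I) is a weak topological form of isotropy. Both hold for the uniform spanning tree on every nested fractal, and for every regular harmonic structure on a set without cut points. Our main results are as follows.

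\begin{itemize}
\item Under (R), the weights of all boundary connection patterns converge exponentially fast (Theorem~\ref{thm:weights}). The limit is described by a multi-type Galton-Watson tree (Proposition~\ref{prop:gw}).
\item Under (R) and (I), loop-erased random walk run at speed $\alpha^n$ converges uniformly to a self-avoiding curve, where $\alpha$ is the spectral radius of a finite matrix. For similitudes of ratio $1/L$ with the open set condition, the curve has dimension $\log\alpha/\log L$ (Theorem~\ref{thm:lerw}).
\item Under (R) and (I), the spanning tree with distances divided by $\alpha^n$ converges to a compact $\R$-tree in the Gromov-Hausdorff-Prokhorov sense. Under (R) alone this holds along residue classes, with a possible polynomial correction to $\alpha^n$ (Theorem~\ref{thm:metric}).
\item For such similitudes, with resistance scaling factor $1/r$, the interface has dimension exactly $\log(r\alpha)/\log L$ (Theorem~\ref{thm:interface}). In particular, the upper bound $\approx0.457029$ of \cite{STW} for the planar gasket is sharp.
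\item On the tetrahedral gasket, $\alpha\approx2.55995$ is an explicit algebraic number, and the two dimensions are approximately $1.3561$ and $0.7712$ (Theorem~\ref{thm:tetra}).
\end{itemize}

The Galton-Watson description, and the general route from it to curves and metrics, come from \cite{STW}. The exact counting formulae are replaced by two observations. The part of a connection weight that resistances do not determine matters only in cells where two disjoint branches meet, and the expected number of such cells is exponentially small.

\section{Notation and preliminaries}

A \emph{network} $H$ is a finite connected multigraph with positive conductances. The weight $\wt(F)$ of an edge set $F$ is the product of its conductances, $|F|$ is its cardinality, and $\tau(H)$ is the total weight of the spanning trees. The \emph{random spanning tree} of $H$ has law proportional to $\wt$; it is uniform if all conductances are equal. We write $xFy$ for the path from $x$ to $y$ in a forest $F$, and $d_F(x,y)$ for its number of edges.

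Fix a set $B$ of vertices, called \emph{terminals}. The \emph{trace} of $H$ is the electrically equivalent network on $B$, which we identify with its energy form. For a partition $\sigma$ of $B$ with $|\sigma|$ blocks, $H/\sigma$ is obtained by merging each block into one vertex. We use the following facts, for which see \cite[Chapters 2, 4 and 10]{LP}. Here $R_H$ denotes effective resistance.

\begin{enumerate}
\item[(N1)] Merging $x$ and $y$ multiplies $\tau(H)$ by $R_H(x,y)$. Hence $\tau(H/\sigma)/\tau(H)$ is a product of $|B|-|\sigma|$ resistances and depends only on the trace. If two traces agree up to a factor $t$, these ratios agree up to a factor $t^{|B|}$.
\item[(N2)] Given the edges of the random spanning tree outside a connected subnetwork $U$, its edges in $U$ form the random spanning tree of some $U/\sigma$. The random spanning tree of $U/\sigma$ can be coupled to be a subset of that of $U$ (Feder and Mihail \cite{FM}).
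\item[(N3)] Wilson's algorithm generates the random spanning tree $T$. In particular, $xTy$ is loop-erased random walk from $x$ to $y$.
\item[(N4)] Random walk observed at its successive distinct terminals is random walk on the trace. Random walk from $x$ hits a set $A$ before $y$ with probability at most $R_H(x,y)/R_H(x,A)$.
\end{enumerate}

Following Kenyon and Wilson \cite{KW}, we call a spanning forest a \emph{grove} if each of its components contains a terminal. Its \emph{type} is the induced partition of $B$, and $\full$ denotes the type with one block. Set
\[ z_H(\pi)=\frac1{\tau(H)}\sum_{F\text{ of type }\pi}\wt(F). \]
The \emph{random grove of type $\pi$} has law proportional to $\wt$. The \emph{skeleton} $S(F)$ consists of the terminals and all paths in $F$ between terminals. It has one tree for each block, and it increases with $F$.

If $\sigma$ merges one point from each block of $\pi$ into a single vertex, then every grove of type $\pi$ is a spanning tree of $H/\sigma$. Thus (N2) gives, for every non-negative increasing function $f$,
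\begin{equation}\label{eq:dom}
\frac1{\tau(H)}\sum_{F\text{ of type }\pi}\wt(F)f(S(F))\le\frac{\tau(H/\sigma)}{\tau(H)}\,\E f(S(T)).
\end{equation}

The letters $c,C>0$ and $\theta\in(0,1)$ denote constants that may change from line to line. We write $\asymp$ for equality up to such constant factors.

\section{Construction of self-similar graphs}\label{sec:graphs}

Let $K$ be a connected p.c.f.\ self-similar set with maps $\psi_i$, $i\in\W=\{1,\dots,N\}$, and boundary $V_0$, where $|V_0|\ge2$. We fix a metric on $K$ and call the points of $V_0$ \emph{corners}. For $w\in\W^n$ put $\psi_w=\psi_{w_1}\circ\dots\circ\psi_{w_n}$. The set $K_w=\psi_w(K)$ is an \emph{$n$-part}, with boundary $\partial w=\psi_w(V_0)$. Let $V_n=\bigcup_{w\in\W^n}\partial w$ and $V_*=\bigcup_nV_n$.

We need only the following properties, see \cite[Chapter~1]{Kig}. The sets $V_n$ increase. Distinct $n$-parts meet only in common boundary points. The diameters of the $n$-parts tend to zero uniformly, and the number of $n$-parts containing a given point is bounded in $n$. Finally, $K$ is compact, arcwise connected and locally arcwise connected.

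Fix a network $G_0$ on $V_0$ and numbers $r_i\in(0,1)$. Put $r_w=r_{w_1}\cdots r_{w_n}$ and $\bar r=\max_ir_i$. The network $G_n$ on $V_n$ is the edge-disjoint union of the copies $\psi_w(G_0)$, $w\in\W^n$, with conductances divided by $r_w$. Its terminals are the corners, and $T_n$ is its random spanning tree. For $|w|\le n$, we write $F|_w$ for the restriction of $F$ to the copy of $G_{n-|w|}$ in $K_w$, with terminals $\partial w$. We identify $\partial w$ with $V_0$ by means of $\psi_w$.

The following condition is assumed \emph{throughout the paper}.
\begin{enumerate}
\item[(R)] For distinct corners $x,y$, the resistance $R_{G_n}(x,y)$ has a limit in $(0,\infty)$.
\end{enumerate}
The second condition is assumed only where stated. Two pairs of distinct corners are \emph{equivalent} if, for every $n$, some automorphism of $G_n$ maps one to the other. For a pair $e$, let $K[e]$ be the union of all arcs in $K$ joining its two points, and let $K'=\bigcup_eK[e]$.
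\begin{enumerate}
\item[(I)] For every pair $e$, the sets $K[e']$ with $e'$ equivalent to $e$ cover $K'$.
\end{enumerate}
The sets $K[e]$ are the classical cyclic chains \cite[Chapter~IV]{Why}. They are \emph{A-sets}, that is, closed sets containing every arc whose ends they contain. The union of two intersecting A-sets is an A-set, and $K[e]=K$ if $K$ has no cut point.

\begin{proposition}\label{prop:examples}
Conditions {\rm(R)} and {\rm(I)} hold in the following cases.
\begin{enumerate}
\item $G_0$ and $(r_i)$ form a regular harmonic structure, and either $K$ has no cut point or all pairs of corners are equivalent.
\item $K$ is a nested fractal in the sense of \cite{Lin}, $G_0$ is the complete graph with unit conductances, and all $r_i$ equal the reciprocal $r$ of the resistance scaling factor. In this case $T_n$ is uniform.
\end{enumerate}
\end{proposition}

\begin{proof}
In the first case the resistances do not depend on $n$, by the definition of a harmonic structure, and (I) is clear.

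In the second case, (R) is known. The renormalisation map of a nested fractal has a non-degenerate eigenform with eigenvalue $r<1$ \cite{Lin,Kig}, and its normalised iterates, started from $G_0$, converge to such an eigenform \cite{Pei}; see also \cite{Metz}.

To check (I), recall that the reflection exchanging any two corners preserves $K$ and every $G_n$. The pairs of corners at minimal distance form a connected graph on $V_0$ and are all equivalent \cite[Section~3.8]{Kig}. Let $e=\{x,y\}$, and let $x'$ be a corner nearest to $x$. If $x'\ne y$, let $g$ be the reflection exchanging $x'$ and $y$. Every arc from $x$ to $y$ meets the mirror of $g$. Hence $K[e]\cup K[ge]$ is an A-set, and it contains $K[\{x,x'\}]$. By symmetry, the union in (I) contains the chains of all pairs at minimal distance. The union of these chains is an A-set containing $V_0$, so it equals $K'$.
\end{proof}

Gaskets of all dimensions and with any number of subdivisions already fall under the first case, since by symmetry the trace of $G_1$ is a multiple of the complete graph.

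Let $\mathcal E_n$ be the trace of $G_n$. By (R) its conductances are bounded. A network is determined by its effective resistances, so $\mathcal E_n$ converges to a network $\mathcal E$ on $V_0$. We need a rate, and it comes without further assumptions.

\begin{lemma}\label{lem:rate}
The forms $\mathcal E_n$ and $\mathcal E$ agree up to a factor $1+C\theta^n$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the space of functions on $V_0$ modulo constants, with inner product $\mathcal E$. Write $\mathcal E_n(u)=\langle u,(1+H_n)u\rangle$ with symmetric operators $H_n\to0$. We have
\[ \mathcal E_{n+1}(u)=\min\Bigl\{\sum_ir_i^{-1}\mathcal E_n(f\circ\psi_i)\,:\,f\colon V_1\to\R,\ f|_{V_0}=u\Bigr\}, \]
and in the limit the same identity holds with $\mathcal E$ on both sides. Map $f$ to $(r_i^{-1/2}f\circ\psi_i)_i\in\mathcal H^N$. The minimisers for $\mathcal E$ define an isometry $J\colon\mathcal H\to\mathcal H^N$, and the functions vanishing on $V_0$ give a subspace $\mathcal Z\perp J\mathcal H$.

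Put $\tilde H=H\oplus\dots\oplus H$ and $\Phi(H)=J^*\tilde HJ$. The map $\Phi$ preserves positivity and does not increase the operator norm. The recursion reads $H_{n+1}=\Phi(H_n)-\Gamma_n$, where
\[ \langle u,\Gamma_nu\rangle=-\min_{g\in\mathcal Z}\bigl(2\langle g,\tilde H_nJu\rangle+\langle g,(1+\tilde H_n)g\rangle\bigr). \]
As soon as $\|H_n\|\le\frac12$, it follows that
\begin{equation}\label{eq:gamma}
0\le\Gamma_n\le2J^*\tilde H_n(1-JJ^*)\tilde H_nJ=2\bigl(\Phi(H_n^2)-\Phi(H_n)^2\bigr).
\end{equation}
The last identity also shows that $\Phi(H)^2\le\Phi(H^2)$ for every symmetric $H$.

The functional $\omega(A)=\lim_m\frac1m\sum_{i<m}\operatorname{tr}\Phi^i(A)$ is positive and $\Phi$-invariant. Hence $\Phi$ is a contraction for the Euclidean seminorm $|H|=\omega(H^2)^{1/2}$ on symmetric operators. Modulo the null space $\mathcal N$ of this seminorm, $\Phi$ is therefore the orthogonal sum of an isometry and a map of spectral radius less than $1$. Let $X_n$ and $Y_n$ be the corresponding components of $H_n$. By \eqref{eq:gamma},
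\[ |\Gamma_n|^2\le\|\Gamma_n\|\,\omega(\Gamma_n)\le4\|H_n\|^2\bigl(|H_n|^2-|\Phi(H_n)|^2\bigr)\le4\|H_n\|^2|Y_n|^2. \]
So $|\Gamma_n|=o(|Y_n|)$, and $|Y_n|$ decays exponentially. Since $X_n\to0$, we have $|X_n|\le\sum_{m\ge n}|\Gamma_m|$, which decays exponentially too. Thus $H_n=H_n'+O(\theta^n)$ with $H'_n\in\mathcal N$.

For $H\in\mathcal N$, the Ces\`aro means of $\operatorname{tr}(\Phi^i(H)^2)\le\operatorname{tr}\Phi^i(H^2)$ tend to zero, and so $\Phi^i(H)\to0$. Hence $\Phi$ has spectral radius less than $1$ on $\mathcal N$. The relation $H'_{n+1}=\Phi(H'_n)+O(\|H'_n\|^2+\theta^n)$ completes the proof.
\end{proof}

\section{Spanning forests on self-similar graphs}

Write $z_n=z_{G_n}$. We compare $z_n$ with $z_{n+1}$ by exchanging one part at a time, as in Lindeberg's method. A \emph{hybrid} of level $k$ is a network in which each $k$-part $w$ carries a copy of some $G_{m(w)}$, with conductances divided by $r_w$. The trace of each part is comparable to $\mathcal E/r_w$, so the trace of a hybrid is comparable to $\mathcal E$, with uniform constants. By (N1) and \eqref{eq:dom}, $z_G(\pi)\le C$ for all hybrids $G$ and all $\pi$.

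Call a type \emph{double} if at least two of its blocks are not singletons. Let $\dbl(H)$ be the sum of $z_H(\pi)$ over the double types. There are no such types if $|B|\le3$.

\begin{lemma}\label{lem:compare}
Let $H,H'$ have the same terminal set $B$, with $|B|\le|V_0|$ and all resistances between terminals at most $C$. If their traces agree up to a factor $1+\delta\le C$, then for every $\pi$
\[ |z_H(\pi)-z_{H'}(\pi)|\le C\delta+\dbl(H)+\dbl(H'). \]
\end{lemma}

\begin{proof}
This is trivial for $\full$ and for double types, and follows from (N1) if all blocks are singletons. Suppose that $A\ne B$ is the only block of $\pi$ that is not a singleton, and choose distinct $x,y\in A$. Merge $B\setminus A$ into one vertex $o$ to obtain $H_*$. The two-component spanning forests of $H_*$ that separate $o$ from both $x$ and $y$ have total weight
\[ \tfrac12\bigl(\tau(H_*/\{o,x\})+\tau(H_*/\{o,y\})-\tau(H_*/\{x,y\})\bigr). \]
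After division by $\tau(H)$, this differs by at most $C\delta$ from the same quantity for $H'$. These forests are the groves of $H$ in which $x$ is joined to $y$ and each block contains exactly one point of $(B\setminus A)\cup\{x\}$. One such type is $\pi$, and all the others are double.
\end{proof}

A part $w$ is \emph{shared} in a grove if two different trees of the skeleton meet $\partial w$. Note that a skeleton tree that meets $K_w$ also meets $\partial w$.

\begin{lemma}\label{lem:touch}
For every hybrid $G$ of level $k$,
\[ \sum_{\text{groves }F}\wt(F)\,\#\{\text{shared $k$-parts}\}\le C\bar r^k\tau(G). \]
The groves in which two different skeleton trees meet equal or intersecting $k$-parts also have total weight at most $C\bar r^k\tau(G)$.
\end{lemma}

\begin{proof}
Fix a type $\pi$ with $j\ge2$ blocks and an index $i\le j$. For a skeleton $S=S^1\cup\dots\cup S^j$ of type $\pi$, let $G_S$ be obtained by merging $S^i$ into one vertex and the rest of $S$ into another. Let $\mathcal C_i(S)$ be the effective conductance between these two vertices. The groves with skeleton $S$ correspond to the spanning trees of $G$ with all of $S$ merged. By (N1) their weight is $\wt(S)\tau(G_S)/\mathcal C_i(S)$. Therefore
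\[ \sum_{F\text{ of type }\pi}\wt(F)\,\mathcal C_i(S(F))=\sum_S\wt(S)\tau(G_S). \]
The union of $S$ and a spanning tree of $G_S$ is a grove of $G$ with $j-1$ components. It determines $S$, as the union of its paths within blocks of $\pi$. So the right side is at most $C\tau(G)$.

A potential equal to $1$ on $S^i$ and to $0$ on the rest of $S$ has energy at least $c\bar r^{-k}$ in every part that $S^i$ shares with another tree. The same holds in the union of two intersecting parts, one met by $S^i$ and one by another tree. Summation over $i$ and $\pi$ gives both claims.
\end{proof}

Fix a hybrid $G$ and one of its parts $w$. An \emph{exterior} $D$ is the restriction of a grove to the edges outside $w$. Its \emph{arms} are its components, possibly single vertices, that meet both $V_0$ and $\partial w$. Let $H_D$ be the network in $w$, with points of $\partial w$ merged when $D$ joins them, and with the arms as terminals. The groves of $G$ with exterior $D$ correspond to the groves of $H_D$. The type in $G$ is determined by $D$ and the type in $H_D$. Hence
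\begin{equation}\label{eq:exterior}
z_G(\pi)=\sum_D\varphi_G(D)\sum_{\pi'\in\Pi(D,\pi)}z_{H_D}(\pi'),\qquad\varphi_G(D)=\frac{\wt(D)\tau(H_D)}{\tau(G)}.
\end{equation}
Neither the set of exteriors nor the sets of types $\Pi(D,\pi)$ depend on the network placed in $w$. Since $z_{H_D}(\full)=1$, we have $\sum_D\varphi_G(D)\le\sum_\pi z_G(\pi)\le C$.

\begin{theorem}\label{thm:weights}
For every partition $\pi$ of $V_0$ there is a number $z(\pi)\ge0$ such that $|z_n(\pi)-z(\pi)|\le C\theta^n$.
\end{theorem}

\begin{proof}
Let $n=k+m$. For $A\subseteq\W^k$, let $G^A$ be the hybrid with $G_{m+1}$ in the parts of $A$ and $G_m$ in the others. Thus $G^\varnothing=G_n$ and $G^{\W^k}=G_{n+1}$. Let $b_w(A)$ be the weight of the groves of $G^A$ in which $w$ is shared, divided by $\tau(G^A)$. By Lemma~\ref{lem:touch}, $\sum_wb_w(A)\le C\bar r^k$.

Let $w\notin A$, $G=G^A$ and $G'=G^{A\cup\{w\}}$. By (N1) and Lemma~\ref{lem:rate}, passing from $G$ to $G'$ multiplies all $\tau(H_D)$ by a common number, up to factors $1+C\theta^m$. Now $\tau(G)$ is the sum of $\wt(D)\tau(H_D)$ over those $D$ all of whose components meet $\partial w$. So $\varphi_G(D)$ and $\varphi_{G'}(D)$ agree up to a factor $1+C\theta^m$. Moreover, a grove of $H_D$ of double type makes $w$ shared, whence $\sum_D\varphi_G(D)\dbl(H_D)\le b_w(A)$, and likewise for $G'$. Lemma~\ref{lem:compare} and \eqref{eq:exterior} give
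\[ |z_G(\pi)-z_{G'}(\pi)|\le C\bigl(\theta^m+b_w(A)+b_w(A\cup\{w\})\bigr). \]

Exchange the $N^k$ parts in uniformly random order, and consider the step with $|A|=i$. Given $A$, the next part $w$ is uniform among $N^k-i$ parts. Given $A\cup\{w\}$, it is uniform among $i+1$ parts. Taking expectations and summing, we obtain
\[ |z_{n+1}(\pi)-z_n(\pi)|\le CN^k\theta^{n-k}+C\bar r^k\sum_{i<N^k}\Bigl(\frac1{N^k-i}+\frac1{i+1}\Bigr)\le CN^k\theta^{n-k}+C(k+1)\bar r^k. \]
It remains to take $k=\lfloor\varepsilon n\rfloor$ with a small $\varepsilon>0$.
\end{proof}

The decomposition by exteriors also makes precise the double counting proposed as a heuristic in \cite[Section~8]{STW}. Put $S_n=S(T_n)$. A forest \emph{uses} $w$ if it has an edge in that part. A grove \emph{splits} $w$ if $\partial w$ meets at least two of its components.

\begin{lemma}\label{lem:split}
Uniformly in $n$ and $|w|\le n$,
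\[ \frac1{\tau(G_n)}\sum_{F\text{ splits }w}\wt(F)\asymp r_w\,\Prob(S_n\text{ uses }w). \]
\end{lemma}

\begin{proof}
Let $\Sigma$ be the sum of $\varphi_{G_n}(D)$ over the exteriors with at least two arms. A grove splits $w$ exactly when its type in $H_D$ is not $\full$. For $D$ with at least two arms, $\sum_{\pi'\ne\full}z_{H_D}(\pi')\asymp r_w$. Indeed, the upper bound is \eqref{eq:dom}, and the sum is at least the resistance in $H_D$ between two terminals. So the left side is comparable to $r_w\Sigma$.

A grove whose skeleton uses $w$ has at least two arms. Conversely, if $D$ has at least two arms, then its completions by spanning trees of $H_D$ are such groves. These groves therefore have weight $\asymp\Sigma\,\tau(G_n)$. By \eqref{eq:dom}, their weight is also comparable to $\Prob(S_n\text{ uses }w)\,\tau(G_n)$.
\end{proof}

\section{Random spanning trees}

The \emph{configuration} of level $k$ of a grove $F$ is the family $\chi=(\chi_w)_{w\in\W^k}$ of the types of the restrictions $F|_w$. Any family of partitions has an \emph{incidence graph}, in which each block of each $\chi_w$ is a vertex adjacent to its elements in $V_k$. We say that $\chi$ \emph{has type $\pi$} if this graph is a grove of type $\pi$ with terminals $V_0$. Groves in the $k$-parts combine to a grove of type $\pi$ exactly when their types form a configuration of type $\pi$.

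A type is \emph{live} if $z(\pi)>0$, and a configuration is live if all its entries are. The type $\full$ is live, since $z(\full)=1$.

\begin{proposition}\label{prop:gw}
Let $\pi$ be live. For each $k$, the law of the level-$k$ configuration of the random grove of type $\pi$ in $G_n$ converges exponentially fast to the law
\[ \Prob_\pi(\chi)\propto\prod_{w\in\W^k}r_w^{|\chi_w|-1}z(\chi_w) \]
on the live configurations of type $\pi$. These are the laws of the generations of a labelled multi-type Galton-Watson tree $(\chi_w)$ with root type $\pi$. Its offspring laws are given by the case $k=1$.
\end{proposition}

\begin{proof}
Divide the weight of the groves with configuration $\chi$ by the product of the values of $\tau$ on the $k$-parts. The result is $\prod_wr_w^{|\chi_w|-1}z_{n-k}(\chi_w)$. Let $Q_n(\pi)$ be its sum over all $\chi$ of type $\pi$, so that $Q_n(\pi)=z_n(\pi)Q_n(\full)$. Exchanging parts one at a time and using (N1), we see that $Q_n(\full)$ is bounded below for fixed $k$. The convergence now follows from Theorem~\ref{thm:weights}.

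The configuration of level $k$ determines the coarser ones. Given it, the restrictions to the $k$-parts are independent random groves of the prescribed types. This branching property passes to the limit.
\end{proof}

From now on $(\chi_w)$ has law $\Prob_\full$ unless stated otherwise. Choose $k_n\to\infty$ so slowly that the total variation distance at level $k_n$ tends to zero, and couple each $T_n$ optimally with $(\chi_w)$ at that level. On this common probability space, for every fixed $k$, the level-$k$ configuration of $T_n$ equals $(\chi_w)_{w\in\W^k}$ with probability tending to $1$. Convergence in probability always refers to this coupling.

The numbers $z(\pi)$ are rarely explicit, but their positivity is a topological matter. A \emph{topological grove} is a subset of $K$ that is homeomorphic to a finite forest, contains $V_0$, and has a corner in each component. Any point can be attached to such a forest by an arc stopped at its first hit, and this does not change the type.

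\begin{lemma}\label{lem:support}
A type is live if and only if it is the type of a topological grove. The live level-$k$ configurations of type $\pi$ are exactly those induced by topological groves of type $\pi$ containing $V_k$.
\end{lemma}

\begin{proof}
Let $\pi$ be live. By Lemma~\ref{lem:touch}, for large $k$ and $n$ there is a grove of type $\pi$ in which different skeleton trees meet only disjoint $k$-parts. The unions of the parts met by the individual trees are disjoint arcwise connected sets. In each of them choose a topological tree containing the corresponding block.

Conversely, let a topological grove of type $\pi$ have components $\Gamma_i$, and choose a corner $o_i\in\Gamma_i$. Let $U_i$ be the union of the $k$-parts meeting $\Gamma_i$, and $U'_i$ the union of those meeting $U_i$. Fix $k$ so that the $U'_i$ are disjoint. The trace of $G_n$ on $V_k$ converges to a network in which every $\partial w$ is connected. By (N4), random walk from a corner in $\Gamma_i$, observed on $V_k$, follows a fixed path in $U_i$ to $o_i$ with probability at least $c$. Meanwhile it stays in $U'_i$. Thus Wilson's algorithm with root set $\{o_i\}$, started from the other corners, produces type $\pi$ with probability bounded below. By (N1), $z(\pi)>0$.

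For the second statement, restrict a topological grove to the $k$-parts, or conversely glue topological realisations of the entries.
\end{proof}

\section{The length of loop-erased random walk}

\subsection{Moments}
A path in a grove between points of $V_k$ is divided into \emph{$k$-crossings}, its maximal subpaths with all edges in one $k$-part. They correspond to the blocks on the path in the incidence graph. So their parts and endpoints are determined by the configuration, and crossings make sense under $\Prob_\pi$ as well. A path crosses each part at most $|V_0|$ times.

A \emph{crossing type} is a pair $a=(\pi,e)$, where $\pi$ is live and $e$ is a pair of corners in one block. It is \emph{full} if $\pi=\full$. The type of a crossing consists of the type of its part and its two endpoints. Let $M(a,b)$ be the expected number, under $\Prob_\pi$, of $1$-crossings of type $b$ on the path joining the points of $e$. Then $M^k$ counts $k$-crossings. We define
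\[ \alpha=\text{the spectral radius of }M. \]

By the triangle inequality for resistances, a path between two fixed distinct points has at least $c\bar r^{-k}$ crossings of level $k$. Hence $\alpha\ge1/\bar r>1$. By Perron-Frobenius theory, the eigenvalues of modulus $\alpha$ are $\alpha$ times roots of unity. So there are integers $\nu\ge0$ and $\kappa\ge1$ such that
\[ \|M^n\|\asymp\lambda_n:=(n+1)^\nu\alpha^n \]
and $M^n/\lambda_n$ converges along each residue class modulo $\kappa$. For large $n$, let $m_n(\pi,e)$ be the expected length of the path joining the points of $e$ in the random grove of type $\pi$ in $G_n$.

\begin{proposition}\label{prop:moments}
We have $\E|S_n|^q\asymp\lambda_n^q$ for every fixed integer $q\ge1$. Along $n\equiv i\pmod\kappa$, the vector $m_n/\lambda_n$ converges to a non-zero vector $v_i$, and $Mv_i=\alpha v_{i+1}$.
\end{proposition}

\begin{proof}
We use two observations. The event that $S_n$ uses $w$ depends only on the edges outside $w$, since it says that they fail to connect $V_0$. Given these edges, $S(T_n|_w)$ is dominated by a copy of $S_{n-|w|}$, by (N2).

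\emph{Step 1.} Let $s(k,m)\le N^k$ be the expected number of $k$-parts used by $S_{k+m}$. The observations give $s(k+l,m)\le s(k,l+m)\,s(l,m)$. Let $\alpha<\beta<\alpha^2$. Since $\lim_ms(l,m)\le C\|M^l\|$, there is an $l$ with $s(l,m)\le\beta^l$ for all large $m$. By iteration, $s(k,m)\le C_\beta\beta^k$ for all $k$ and $m$.

\emph{Step 2.} Suppose that $\E|S_n|\le Cb_n$, where $b_0=1$ and $b_{n+1}\ge\alpha b_n$. We show by induction that $\E|S_n|^q\le C_qb_n^q$. Classify the $q$-tuples of edges of $S_n$ by the smallest part $w$ of level at most $n$ that contains them. If $|w|=n$, there are boundedly many tuples. If $|w|<n$, there are at most
\[ C_q\,\mathbf 1\{S_n\text{ uses }w\}\sum_{\substack{q_1+\dots+q_N=q\\ \text{all }q_i<q}}\ \prod_i|S(T_n|_{wi})|^{q_i}. \]
All factors other than the $i$-th depend only on the edges outside $wi$, so we may integrate the factors one at a time. For $q\ge2$ this gives
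\[ \E|S_n|^q\le C_q\sum_{k\le n}s(k,n-k)\,b_{n-k}^q\le C_qb_n^q\sum_k(\beta/\alpha^q)^k\le C_qb_n^q. \]
By Step 1, this applies to $b_n=\beta^n$.

\emph{Step 3.} Condition a random grove of live type in $G_{n+1}$ on its level-one configuration. Each live configuration has its limiting probability up to a factor $1+O(\theta^n)$. The others have probability $O(\theta^n)$. By \eqref{eq:dom}, Step 2 and the Cauchy-Schwarz inequality, they contribute $O(\theta^{n/2}\beta^n)$ to the expected length. Taking $\beta$ close to $\alpha$, we find $\gamma<\alpha$ such that, for $n\ge n_0$,
\[ m_{n+1}=Mm_n+\varepsilon_n,\qquad\varepsilon_n=O(\gamma^n),\qquad m_{n+1}\ge(1-C\theta^n)Mm_n. \]
Thus $m_n=M^{n-n_0}m_{n_0}+\sum_{l=n_0}^{n-1}M^{n-1-l}\varepsilon_l$. After division by $\lambda_n$, the $l$-th term is $O((\gamma/\alpha)^l)$ uniformly in $n$. Dominated convergence yields the limits $v_i$, and $Mv_i=\alpha v_{i+1}$ follows. The last inequality gives $m_n\ge cM^{n-n_0}\mathbf1$ if $n_0$ is large, so $v_i\ne0$. Finally, $\|m_n\|\asymp\E|S_n|$ by \eqref{eq:dom}, and Step 2 applies with $b_n=\lambda_n$.
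\end{proof}

\subsection{Isotropy}
The matrix $M$ need not be irreducible, even for nested fractals; the Vicsek set is an example. We show that (I) nevertheless has the consequences that primitivity would have.

\begin{lemma}\label{lem:full}
For every crossing type $a$ and all large $k$, there is a full type $b$ with $M^k(a,b)>0$.
\end{lemma}

\begin{proof}
Let $a=(\pi,e)$, and take a topological grove $\Gamma$ of type $\pi$. On the arc joining the points of $e$, choose an open subarc without corners or branch points, and a point $\zeta\notin V_*$ on it. For large $k$, the $k$-part $K_w\ni\zeta$ meets $\Gamma$ only in this subarc. It is a neighbourhood of $\zeta$, so the first and last points of the arc in $K_w$ are distinct points of $\partial w$. Replace the piece between them by a topological tree in $K_w$ containing $\partial w$. Then attach the rest of $V_k$ and apply Lemma~\ref{lem:support}.
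\end{proof}

Call $\zeta\in K\setminus V_0$ \emph{good} for $e$ if $\zeta\in K[e]$ and every corner can be joined to a point of $e$ by a path avoiding $\zeta$. We write $Q$ for the union of a choice of such paths.

\begin{lemma}\label{lem:good}
Assume {\rm(I)} and fix $e$. All but finitely many points of $K'$ are good for a pair equivalent to $e$.
\end{lemma}

\begin{proof}
Discard the corners and the branch points of a fixed topological tree containing $V_0$. Any other point $\zeta\in K'$ separates $V_0$ into at most two classes, and lies in $K[e']$ for some $e'$ equivalent to $e$. It is good for $e'$ unless there are two classes $B,B'$ and $e'\subseteq B$.

All points inducing the classes $B,B'$ lie on a fixed arc from $B$ to $B'$. If another such point precedes $\zeta$ on this arc, it separates $\zeta$ from $B$. Then $\zeta$ lies on no arc with both ends in $B$. So each ordered pair $(B,B')$ accounts for at most one exception.
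\end{proof}

Let $\zeta$ be good for $e=\{x,y\}$. Let $U$ be a connected union of $l$-parts that is a neighbourhood of $\zeta$ and is disjoint from $Q$. An \emph{entrance} is a point of $U$ that is the end of an arc starting in $V_0$ and otherwise avoiding $U$. Entrances belong to $V_l$. Two entrances are \emph{linked} if they can be reached from $x$ and $y$, in some order, by disjoint arcs of this kind. Let $T_n^U$ be the random spanning tree of the subnetwork of $G_n$ formed by the parts of $U$.

\begin{lemma}\label{lem:link}
Not being linked is an equivalence relation on the entrances, with at least two classes. For any entrances $p,q$ and all large $n$,
\[ \E d_{T_n^U}(p,q)\le C_U\,\E d_{T_n}(x,y). \]
\end{lemma}

\begin{proof}
The first and last points in $U$ of an arc from $x$ to $y$ through $\zeta$ are linked. Suppose that $p,q$ are linked and $s$ is a third entrance. There is an arc from $s$ to $\{x,y\}$ that meets $U$ only in $s$. Follow it until it first hits one of the two linking arcs, and then follow that arc back to its corner. This links $s$ to $p$ or to $q$, which proves the first statement.

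By the triangle inequality, it now suffices to treat linked $p,q$. Take the two linking arcs and a topological tree in $U$ containing $U\cap V_l$, and attach the rest of $V_l$. By Lemma~\ref{lem:support}, the following event has probability bounded below: the edges of $T_n$ outside $U$ join no two vertices of $U$, and they join $x,y$ to $p,q$. By (N2), given this event, the restriction of $T_n$ to $U$ has the law of $T_n^U$. Its path from $p$ to $q$ is then a piece of $xT_ny$.
\end{proof}

\begin{proposition}\label{prop:iso}
Assume {\rm(I)}. Then $\nu=0$, and $\alpha^{-n}m_n$ converges to a strictly positive vector.
\end{proposition}

\begin{proof}
\emph{Step 1: a local comparison.} Let $\zeta$ be good for $e$. We construct a neighbourhood $U_1$ of $\zeta$, made up of parts, such that for all large $l$ and then all large $n$
\begin{equation}\label{eq:local}
\E|S_n\cap U_1|\le C_l\,m_n(\full,e)+C\bar r^{l/2}\lambda_n.
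\end{equation}
Here $U_1$ and $C$ do not depend on $l$, and $S_n\cap U_1$ denotes the edges of $S_n$ in the parts of $U_1$.

Let $U_0$ be the union of the $k$-parts containing $\zeta$, with $k$ so large that $U_0\cap Q=\varnothing$. Let $O$ be the union of the components of $K\setminus U_0$ that meet $V_0$. Then $O$ is open and contains $Q$, its complement is connected, and its topological boundary $\partial O\subseteq V_k$ is finite. Let $U_1$ be the union of the $k'$-parts containing $\zeta$, with $k'$ so large that $U_1$ is disjoint from all $k'$-parts meeting $\overline O$.

For large $l$, let $U$ be the union of the $l$-parts not contained in $O$. Lemma~\ref{lem:link} applies to $U$. For $s\in\partial O$, let $U(s)$ be the union of the $l$-parts containing $s$, so that $U=(K\setminus O)\cup\bigcup_sU(s)$. Call $p\in U$ a \emph{contact} if it also lies in an $l$-part not belonging to $U$. Every contact lies in some $U(s)$, so the number of contacts is bounded in $l$. Since $\partial O$ is finite and $K$ is locally arcwise connected, each $s$ is reached from $V_0$ by an arc in $O\cup\{s\}$. For large $l$ this arc first meets $U$ in $U(s)$. Hence every contact $p$ has an entrance $p'$ in the same $U(s)$.

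The resistance in $U$ between $p$ and $p'$ is at most $C\bar r^l$. The resistance between $p$ and $U_1$ is at least $c$, even in $G_n$, by the choice of $k'$. By (N3) and (N4), the path $pT_n^Up'$ meets $U_1$ with probability at most $C\bar r^l$. Its edges in $U_1$ belong to the skeletons of the restrictions of $T_n^U$ to the $k'$-parts of $U_1$. By (N2) and Proposition~\ref{prop:moments}, their number has second moment at most $C\lambda_n^2$. Its mean is therefore at most $C\bar r^{l/2}\lambda_n$.

By (N2), $S_n\cap U$ is dominated by the union of the paths $pT_n^Uq$ between contacts. Each of these lies in $pT_n^Up'\cup p'T_n^Uq'\cup q'T_n^Uq$. Lemma~\ref{lem:link} bounds the middle term, and \eqref{eq:local} follows.

\emph{Step 2: positivity.} Suppose that $v_i(\full,e)=0$, and let $n\equiv i\pmod\kappa$. By \eqref{eq:local}, every point that is good for a pair equivalent to $e$ has a neighbourhood in which $S_n$ has expected length $o(\lambda_n)$. The same holds for points outside the closed set $K'$. Indeed, by Lemma~\ref{lem:support} a part disjoint from $K'$ is used with probability tending to zero, and $\E|S_n|^2\le C\lambda_n^2$.

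By Lemma~\ref{lem:good}, only finitely many points remain. The $k$-parts containing them contribute at most $C\lambda_{n-k}\le C\alpha^{-k}\lambda_n$, where $k$ is arbitrary. Compactness now gives $\E|S_n|=o(\lambda_n)$, contrary to Proposition~\ref{prop:moments}. So every $v_i$ is positive on full types, and by Lemma~\ref{lem:full} on all types. Then $\sum_iv_i$ is a strictly positive eigenvector of $M$ for $\alpha$, which forces $\nu=0$.

\emph{Step 3: aperiodicity.} Put $\rho_i(a)=v_{i+1}(a)/v_i(a)$. This is an average, with positive weights, of the numbers $\rho_{i-k}(b)$ with $M^k(a,b)>0$. So if $(i,a)$ attains the overall maximum or minimum, then so do all these $(i-k,b)$. By Lemma~\ref{lem:full}, the maximum and the minimum have the form $\rho_0(\full,e^+)$ and $\rho_0(\full,e^-)$.

After replacing $e^\pm$ by equivalent pairs, Lemma~\ref{lem:good} gives a point $\zeta\notin V_*$ that is good for both. Let $U$ be the $l$-part containing $\zeta$, for large $l$. Lemma~\ref{lem:link} gives two equivalence relations on its entrances, each with at least two classes. Some two entrances are then inequivalent in both, that is, linked for both $e^+$ and $e^-$. The topological tree built in the proof of that lemma gives one full type $b$ with $M^l((\full,e^\pm),b)>0$ for both signs. Hence the maximum equals the minimum. Since $v_{i+\kappa}=v_i$, their common value is $1$.
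\end{proof}

\subsection{Limit distances}
Let $\Delta_{n,k}$ be the largest diameter, with respect to $d_{T_n}$, of a component of some $T_n|_w$ with $w\in\W^k$. In the limit model, we say that two points of $V_*\cap K_w$ are \emph{joined inside $w$} if the path between them in the incidence graphs passes only through subparts of $w$.

\begin{proposition}\label{prop:dist}
Let $n\to\infty$ along a residue class modulo $\kappa$. There is a random pseudometric $d$ on $V_*$, not almost surely zero, with the following properties.
\begin{enumerate}
\item $d_{T_n}(x,y)/\lambda_n\to d(x,y)$ in probability for all $x,y\in V_*$.
\item Let $\Delta_k$ be the supremum of $d(x,y)$ over all points joined inside a $k$-part. For $1<\gamma<\alpha$, we have $\E\Delta_{n,k}\le C_\gamma\gamma^{-k}\lambda_n$, and almost surely $\Delta_k=O(\gamma^{-k})$.
\item Under {\rm(I)}, $d$ does not depend on the residue class and is almost surely a metric.
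\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $i$ be the residue class and $\alpha<\beta<\alpha^2$. For $x,y\in V_k$, set
\[ d_k(x,y)=\alpha^{-k}\sum v_{i-k}(b), \]
where the sum runs over the $k$-crossings of the path from $x$ to $y$, and $b$ is the type of the crossing. Since $Mv_j=\alpha v_{j+1}$, this is a martingale in $k$. Different parts branch independently, and each has boundedly many crossings. So the increments have variance $O(\beta^k\alpha^{-2k})$, and $d_k$ converges almost surely and in $L^2$ to a limit $d$.

Given a live level-$k$ configuration of $T_n$, the length $d_{T_n}(x,y)$ is a sum of independent contributions of the crossed parts. Each has variance at most $C\lambda_{n-k}^2\le C\alpha^{-2k}\lambda_n^2$. The total mean is $\sum m_{n-k}(b)$, and $m_{n-k}/\lambda_n\to\alpha^{-k}v_{i-k}$. By the coupling and Chebyshev's inequality,
\[ \limsup_n\Prob\bigl(|d_{T_n}(x,y)/\lambda_n-d_k(x,y)|>\varepsilon\bigr)\le C_{x,y}\,\varepsilon^{-2}\beta^k\alpha^{-2k}. \]
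Now let $k\to\infty$. The limit is not almost surely zero, by Proposition~\ref{prop:moments}.

(2) A vertex of $V_{l+1}$ in an $l$-part $u$ is joined to $\partial u$ in $T_n|_u$ by a path that lies in the skeletons of the restrictions to the $N$ subparts of $u$. Applying this for $l=n-1,\dots,k$ gives
\[ \Delta_{n,k}\le C\sum_{l=k}^n\max_{w\in\W^l}|S(T_n|_w)|. \]
By (N2) and the bound on $q$-th moments, the $l$-th term has mean at most $C_qN^{l/q}\alpha^{-l}\lambda_n$. For large $q$ we obtain the first claim. Applying (1) and Fatou's lemma to finitely many pairs at a time gives $\E\Delta_k\le C_\gamma\gamma^{-k}$. The second claim follows by the Borel-Cantelli lemma.

(3) By Proposition~\ref{prop:iso}, all $v_i$ equal one positive vector $v$. The distance $d(x,y)$ is the sum of the distances between the endpoints of its $k$-crossings. Given level $k$, the term of a crossing of type $b$ is $\alpha^{-k}$ times a variable whose law depends only on $b$ and whose mean is $v(b)>0$. Terms from different parts are conditionally independent. For $x\ne y$ the number of crossed parts tends to infinity, so $d(x,y)>0$ almost surely.
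\end{proof}

\section{Convergence of loop-erased random walk}

Fix distinct $x,y\in V_*$. Let $X_n(t)$ be the position of the loop-erased random walk $xT_ny$ after $\lfloor\alpha^nt\rfloor$ steps, the walk remaining at $y$ once it has arrived.

We say that $K$ has \emph{scale factor $L$} if the $\psi_i$ are Euclidean similitudes of ratio $1/L$ satisfying the open set condition. This holds for nested fractals. In this case a ball of radius $L^{-k}$ meets boundedly many $k$-parts.

\begin{theorem}\label{thm:lerw}
Assume {\rm(R)} and {\rm(I)}. Then $X_n$ converges in probability, uniformly on $[0,\infty)$, to a continuous curve $X$. Almost surely $X$ is injective on $[0,d(x,y)]$ and equals $y$ afterwards. If $K$ has scale factor $L$, then almost surely
\[ \dim_HX([0,\infty))=\frac{\log\alpha}{\log L}. \]
\end{theorem}

\begin{proof}
Let $x=x_0,\dots,x_j=y$ be the endpoints of the $k$-crossings in the limit model, and let $w_1,\dots,w_j$ be their parts. The times $t_i=d(x,x_i)$ increase strictly, with gaps at most $\Delta_k$, and these subdivisions are nested as $k$ grows. Since the parts shrink to points, there is a unique continuous curve, constant after time $d(x,y)$, with $X(t_i)=x_i$ and $X([t_{i-1},t_i])\subseteq K_{w_i}$ at all levels.

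For fixed $k$, with probability tending to $1$, the walk $X_n$ crosses the same sequence of parts. Its hitting times of the $x_i$ converge in probability to the $t_i$. Hence, with probability tending to $1$, the points $X_n(t)$ and $X(t)$ lie in equal or intersecting $k$-parts for all $t$. This proves the convergence.

For a part $w$ and a block $B$ of $\chi_w$, let $\Gamma_{w,B}$ be the union of $\psi_w(B)$ and the limit curves between its points. For each $l$, this set is covered by the subparts $wu$, $u\in\W^l$, that contain a point of $\psi_w(B)$ or are crossed by one of these curves. By Lemma~\ref{lem:touch} and Proposition~\ref{prop:gw}, the covers belonging to two different blocks intersect with probability at most $C\bar r^l$. So almost surely, for every $w$, the sets $\Gamma_{w,B}$ are disjoint.

Suppose that $X(s)=X(t)=\zeta$ with $s\le t\le d(x,y)$. The times $s,t$ belong to $k$-crossings in parts $w,w'$, with blocks $B,B'$. If $w=w'$, disjointness gives $B=B'$. If $w\ne w'$, then $\zeta\in\partial w\cap\partial w'$, and disjointness gives $\zeta\in\psi_w(B)\cap\psi_{w'}(B')$. In both cases the endpoints of the two crossings are within $d$-distance $2\Delta_k$ of each other. Thus $t-s\le2\Delta_k$ for all $k$, and $s=t$.

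The expected number of $k$-crossings is $O(\alpha^k)$, which gives the upper bound on the dimension. The curve spends time at most $C\Delta_k=O(\gamma^{-k})$ in any ball of radius $L^{-k}$ before reaching $y$, for every $\gamma<\alpha$. The mass distribution principle gives the lower bound.
\end{proof}

\section{Limit of the tree metric}

Let $\mu_n$ be the law of a uniform point of $\partial w$, where $w$ is uniform in $\W^n$. For a complete graph $G_0$, this is the normalised degree measure of $G_n$. Let $\mathcal T$ be the completion of $(V_*,d)$, with points at distance zero identified.

\begin{theorem}\label{thm:metric}
Assume {\rm(R)}. Along each residue class modulo $\kappa$, the space $\mathcal T$ is almost surely a compact $\R$-tree, and it carries a probability measure $\mu$ such that
\[ (V_n,\lambda_n^{-1}d_{T_n},\mu_n)\longrightarrow(\mathcal T,d,\mu) \]
in probability for the Gromov-Hausdorff-Prokhorov distance.

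If {\rm(I)} holds, then $\lambda_n=\alpha^n$, the whole sequence converges, and $d$ is a metric on $V_*$. The inclusion $V_*\subseteq K$ then extends to a continuous surjection $\xi\colon\mathcal T\to K$.
\end{theorem}

\begin{proof}
The finite set $V_k$ is $\Delta_k$-dense in $\mathcal T$ and $\Delta_{n,k}$-dense in $T_n$. So Proposition~\ref{prop:dist} gives compactness and Gromov-Hausdorff convergence. Filling in the edges turns $T_n$ into an $\R$-tree, and a compact Gromov-Hausdorff limit of compact $\R$-trees is an $\R$-tree \cite{EPW}.

For $n\ge l\ge2k$, couple $\mu_l$ and $\mu_{2k}$ so that both points lie in one part $uw$ with $u,w\in\W^k$. By (N1), (N2) and Lemma~\ref{lem:split}, the grove $T_n|_u$ splits its subpart $w$ with probability at most $C\bar r^k$. If it does not, the two points are within distance $\Delta_{n,k}$. So in the rescaled tree, the expected Prokhorov distance between $\mu_l$ and $\mu_{2k}$ is at most $C(\bar r^k+\gamma^{-k})$. Letting $n\to\infty$, we see that $(\mu_l)$ is Cauchy in probability on $\mathcal T$; call the limit $\mu$. The case $l=n$ then gives the asserted convergence.

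Assume (I), and let $\delta_k>0$ be the least distance between distinct points of $V_k$. If $d(x,y)<\delta_k$, the path from $x$ to $y$ in the incidence graphs contains at most one point of $V_k$. Hence $x,y$ lie in equal or intersecting $k$-parts. The inclusion is thus uniformly continuous and extends to $\mathcal T$. Its image is compact and dense.
\end{proof}

As in \cite{STW}, the \emph{interface} is the set $\mathcal A=\{\zeta\in K:|\xi^{-1}(\zeta)|>1\}$ of points at which different branches touch. We give the empty set dimension zero.

\begin{theorem}\label{thm:interface}
Assume {\rm(R)} and {\rm(I)}. If $K$ has scale factor $L$ and all $r_i$ equal $r$, then almost surely
\[ \dim_H\mathcal A=\frac{\log(r\alpha)}{\log L}. \]
For the planar Sierpi\'nski gasket, this is $\log_2(\frac45+\frac1{25}\sqrt{205})$.
\end{theorem}

\begin{proof}
Say that a subpart $uw$ is \emph{split in $u$} if two of its boundary points are not joined inside $u$. Let $I_u$ be the set of points that lie in such a subpart at every level. We first show that
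\begin{equation}\label{eq:interface}
\bigcup_uI_u\subseteq\mathcal A\subseteq V_*\cup\bigcup_uI_u.
\end{equation}
If $p,q\in V_*\cap K_u$ are not joined inside $u$, their path contains two points of $\partial u$, so $d(p,q)\ge\delta_{|u|}$. Compactness of $\mathcal T$ gives the first inclusion. Conversely, let $\xi(p)=\xi(q)=\zeta\notin V_*$ with $p\ne q$, and choose a part $u$ containing $\zeta$ with $\Delta_{|u|}<d(p,q)$. Any given subpart containing $\zeta$ also contains all points of $V_*$ close enough to $p$ or $q$. Points close to $p$ are not joined inside $u$ to points close to $q$. So this subpart is split in $u$, and $\zeta\in I_u$.

Now work under $\Prob_\pi$ with $\pi\ne\full$. Give each split part $w$ a \emph{coloured type}, consisting of $\chi_w$ and the partition of $\partial w$ by components of the whole grove. The parent of a split part is split, and the colouring of the children is determined by their types and the colouring of the parent. So the split parts form a multi-type Galton-Watson tree; let $\check M$ be its mean matrix on the coloured types that can occur. Sum Lemma~\ref{lem:split} over $w\in\W^k$ and let $n\to\infty$. By Proposition~\ref{prop:iso},
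\[ \sum_{\pi\text{ live}}z(\pi)\,\E_\pi\#\{\text{split $k$-parts}\}\asymp(r\alpha)^k. \]
Together with \eqref{eq:interface}, this proves the upper bound. It also shows that $\check M$ has spectral radius $r\alpha\ge1$.

For the lower bound we may assume $1<\gamma<r\alpha$. Take a coloured type $b$ in an irreducible class of $\check M$ with Perron root $r\alpha$, and an $l$ with $\check M^l(b,b)\ge\gamma^l\ge|V_0|$. Starting from a part of type $b$ and keeping only descendants of type $b$ at every $l$-th generation, we get a supercritical one-type Galton-Watson tree with bounded offspring. By Hawkes' theorem \cite{Haw}, on survival its boundary has dimension $\log\check M^l(b,b)/\log L^l$, when cylinders of depth $j$ have diameter $L^{-lj}$. Projection to $K$ preserves dimension, since balls meet boundedly many parts of their own size. Hence, if $\chi_u$ is the partition $\pi_b$ underlying $b$, then $\dim_HI_u\ge\log\gamma/\log L$ with positive probability.

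We must check that $\pi_b$ occurs below a part of type $\full$. There is a live configuration, of some type, with at least $|V_0|$ entries equal to $\pi_b$. Realise it by a topological grove. If the grove is disconnected, some part is split, and an arc within that part joins two components. Adding this arc changes only one entry. After at most $|V_0|-1$ such steps we have a topological tree in which an entry $\pi_b$ survives. By Lemma~\ref{lem:support}, its configuration has positive probability under $\Prob_\full$.

By Lemma~\ref{lem:full}, every $k$-part crossed by the path between two fixed corners therefore contains a set $I_u$ of dimension at least $\log\gamma/\log L$ with conditional probability at least $c_\gamma>0$. These events are conditionally independent, and their number tends to infinity with $k$. So $\dim_H\mathcal A\ge\log\gamma/\log L$ almost surely. Let $\gamma\uparrow r\alpha$.

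For the planar gasket, $L=2$, $r=\frac35$ and $\alpha=\frac43+\frac1{15}\sqrt{205}$ by \cite{HM,STW}.
\end{proof}

\section{The tetrahedral gasket and other graphs}

The first case with four corners is the gasket in $\R^3$, where $N=4$, $L=2$ and $r=\frac23$. The trace of every $G_n$ is the complete graph $G_0$ with unit conductances.

\begin{theorem}\label{thm:tetra}
Let $\eta\approx0.1000075$ be the root of $3\eta^4-40\eta+4$ in $(0,1)$, and put $s=(1+\eta)^2$ and $t=2+3\eta$. For the tetrahedral gasket, $\alpha\approx2.55995$ is the largest eigenvalue of
\[ \operatorname{diag}(72,48,32,48)^{-1}\begin{pmatrix}
35+2s&84+2s&49&2t\\
18+s&56+2s&42+s&2t\\
9&36+2s&35+2s&2t\\
t&2t&t&8+16\eta^3
\end{pmatrix}. \]
The limit curve has dimension $\log_2\alpha\approx1.3561$, and the interface has dimension $\log_2(2\alpha/3)\approx0.7712$.
\end{theorem}

\begin{proof}
Number the corners, and the $1$-parts containing them, from $1$ to $4$. By symmetry and (N1), there is a number $\eta_n$ such that $16z_n$ takes the values
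\[ 1,\quad4-4\eta_n,\quad16,\quad4\eta_n\qquad\text{on}\qquad12|3|4,\quad123|4,\quad1234,\quad12|34, \]
and $\eta_0=\frac14$. Consider the path from corner $1$ to corner $2$. Give a part that it crosses once the formal weight $e$, $u-h$, $f$ or $h$, according to these four patterns, and put $\mathbf x=(e,u,f,h)$. A part crossed twice has the last pattern; give it weight $D$.

After contracting the path to a root, a part crossed once is an element with two free boundary points. Two such elements in series, averaged over both orders, give
\[ \mathbf x*\mathbf x'=\bigl(ue'+eu',\ uu'+\tfrac12(fe'+ef'),\ fu'+uf',\ hh'\bigr). \]
Put $\mathbf x_1=\mathbf x$ and $\mathbf x_{j+1}=\mathbf x_j*\mathbf x$. Only three terminals remain, namely the root and corners $3$ and $4$. By Lemma~\ref{lem:compare} and \eqref{eq:exterior}, uncrossed parts may therefore be replaced by $G_0$.

Two further operations are needed. They are evaluated by the matrix-tree theorem: an element $(1,u,u^2-h^2,h)$ adds the block $\bigl(\begin{smallmatrix}u&-h\\-h&u\end{smallmatrix}\bigr)$ to the Laplacian, and the result is linear in each element. Attaching $\mathbf x$ to two vertices of $G_0$ leaves, on the other two vertices, the element
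\[ \mathbf K(\mathbf x)=(8e+6u+f-2h,\ 16e+16u+3f-8h,\ 32u+8f-32h,\ y), \]
where $y=16e+8u+f$. Placing $\mathbf x$ in parts $1,2$ and $G_0$ in parts $3,4$, with the path passing directly from part $1$ to part $2$, gives
\begin{align*}
\mathbf B(\mathbf x)=\bigl(&256e^2+448eu+96ef+176u^2+68uf+6f^2-4hy-16h^2,\\
&256e^2+768eu+224ef+384u^2+176uf+17f^2-16hy-64h^2,\\
&1024eu+512ef+768u^2+448uf+48f^2-64hy-256h^2,\quad y^2+16hy\bigr).
\end{align*}

The crossed parts form a trail from $1$ to $2$ in the complete graph on the four parts. Up to symmetry, the trails are $12$, $132$, $1342$, $13412$ and those with five edges. Their multiplicities are $1,2,2,4,6$. The resulting element on corners $3,4$ is thus
\[ \mathbf P(\mathbf x,D)=\mathbf B(\mathbf x)+2\,\mathbf x*\mathbf K(\mathbf x_2)+2\,\mathbf x_4+4D\,\mathbf x_3+6D^2\,\mathbf x_2. \]
We have omitted the powers of $r$, which depend only on the resulting type. At $\mathbf x=(1,4,16,4\eta_n)$ and $D=4\eta_n$,
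\[ \mathbf P=\bigl(18432,\ 49152,\ 131072,\ 1024(4+8\eta_n+3\eta_n^4)\bigr). \]
The first three entries agree with the counts in \cite{CCY}. The ratio of the fourth entry to the second gives $\eta_{n+1}=(4+8\eta_n+3\eta_n^4)/48$, so $\eta_n$ decreases to $\eta$.

Crossings are counted by differentiation, and a part of weight $D$ counts twice. Take the matrix with columns $\partial_e\mathbf P$, $\partial_u\mathbf P$, $\partial_f\mathbf P$, $(\partial_h+2\partial_D)\mathbf P$ at the limit point. Multiply its columns by $1,4,16,4$ and divide its rows by $18432$, $49152$, $131072$, $49152$. The result is the matrix in the statement. Up to diagonal conjugation and the change of variable from $u-h$ to $u$, it is the action of $M$ on symmetric vectors. These include $\mathbf1$, so its spectral radius is $\alpha$. The dimensions follow from Theorems~\ref{thm:lerw} and~\ref{thm:interface}.
\end{proof}

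\begin{remark}
Without (I), the limit $d$ need not be a metric. Take the corners $(\pm1,0)$ and $(0,\pm1)$, five homotheties of ratio $\frac15$ that subdivide the horizontal diagonal, and two of ratio $\frac25$ that fix $(0,\pm1)$. Let $G_0$ be complete with unit conductances, and let $r_i$ be the ratio of $\psi_i$. Then (R) holds. The distance in $T_n$ between the horizontal corners is of order $5^n$, while that between the vertical corners is of order $3^n$.
\end{remark}

\begin{remark}
Our limits hold in probability on the coupling constructed above. Skorokhod's representation theorem provides couplings on which they hold almost surely. The results do not cover p.c.f.\ sets without a self-similar energy, which exist by \cite{Pei2}. Nor do they cover infinitely ramified sets such as the Sierpi\'nski carpet, where there is no finite set of crossing types.
\end{remark}

\end{document}
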